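\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\pow}{\mathcal{P}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tk}{{[\kappa]}}
\newcommand{\va}{{\vec\alpha}}
\newcommand{\vb}{{\vec\beta}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Categorical Liveness and Parity Checking:\\
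Ranking Domains Subsume\\ Every Sound Local Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Urabe, Hara and Hasuo proved that \emph{ranking arrows}, which take values in a corecursive algebra called a \emph{ranking domain}, are sound for least fixed-point properties of coalgebras. We extend their theorem to parity properties, with any number of alternating fixed points, and we prove its converse. Call a proof rule \emph{local} if it labels states and checks the labels one transition at a time. For every set functor, every complete lattice of truth values and every monotone modality, a local rule is sound if and only if a ranking domain subsumes it. The ordinals used by that domain are bounded in terms of the label set and the lattice alone. The bound is optimal for least fixed points, and for parity properties over lattices without uncountable descending sequences. It follows that a complete ranking domain exists exactly when the iterations for least fixed points can be cut off at one ordinal in all coalgebras. For Boolean and non-expansive modalities, every sound rule becomes a ranking-arrow rule after a fixed renaming of its labels.
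\end{abstract}

\section{Introduction}

\subsection{Backgrounds}

\subsubsection{Ranking Domains}
To prove that a program terminates, one labels its states with numbers and checks that each transition decreases the label. Ranking supermartingales~\cite{CS13} work in the same way, with a decrease in expectation. In both cases a check on single transitions establishes a property of whole runs.

Urabe, Hara and Hasuo~\cite{UHH17} gave a categorical explanation. A system is a coalgebra $c\colon X\to FX$, and a modality is an algebra $\sigma\colon F\Omega\to\Omega$ on a complete lattice. The liveness property $\sem{\mu\sigma}_c$ is the least fixed point of $v\mapsto\sigma\circ Fv\circ c$. A \emph{ranking domain} is an ordered corecursive algebra~\cite{CUV09} $r\colon FR\to R$ with a join-preserving lax homomorphism $q\colon R\to\Omega$. Their main theorem~\cite[Thm.~III.12]{UHH17} is \emph{soundness}: for $b\colon X\to R$,
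\begin{equation}\label{eq:old}
 b\sle r\circ Fb\circ c\quad\Longrightarrow\quad q\circ b\sle\sem{\mu\sigma}_c\,.
\end{equation}

\subsubsection{What Soundness Leaves Open}
Three questions remain. First, (\ref{eq:old}) concerns a single least fixed point, and the extension to nested fixed points is posed as a problem in~\cite[\S V]{UHH17}. Second, some sound rules are not instances of (\ref{eq:old}); additive ranking supermartingales are an example. Can such a rule prove more than every ranking domain does? Third, when is there one ranking domain that is \emph{complete} for all systems? The paper gives a sufficient condition, and it shows that the ordinal-valued domains for two-player games are incomplete. It does not exclude other domains for games.

\subsubsection{Progress Measures and Complete Rules}
Progress measures~\cite{EJ91,Jur00} certify nested fixed points. They were formulated for arbitrary complete lattices in~\cite{HSC16}; see also~\cite{BKMP19,KU26}. They are complete when the ordinals may be chosen after the system is known. A ranking domain, in contrast, is fixed in advance.

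Later work uses uniqueness of fixed points in fibrations~\cite{KHK21} and for probabilistic programs~\cite{KUT26}. Complete rules have been found for almost-sure termination~\cite{MS25} and for $\omega$-regular properties of Markov chains~\cite{KU25,AGIR26}. Each of these works constructs particular rules. The closest precedent for a statement about \emph{all} rules is the theory of universal graphs~\cite{CFGO22,Ohl23}, where every graph satisfying the parity condition maps homomorphically into a graph built from tuples of ordinals. That theory treats graphs and games on graphs, and relies on positional strategies.

\subsection{Contributions}
We answer the three questions for every functor on $\Sets$, every complete lattice $\Omega$ and every monotone modality. Transitions carry priorities $1,\dots,m$, and the case $m=1$ is the setting of~\cite{UHH17}.

\subsubsection{Corecursive Algebras for Alternating Fixed Points}
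We require the algebra $r$ to have unique solutions at odd priorities. With this notion of ranking domain, (\ref{eq:old}) holds for parity properties (Thm.~\ref{thm:sound}). The progress measures of~\cite{HSC16} give a \emph{canonical} ranking domain $R_\kappa$ for each ordinal $\kappa$.

\subsubsection{The Converse of Soundness}
A \emph{local rule} consists of a set $A$ of labels, an arbitrary condition on labeled transitions, and a truth value claimed by each label. No order on $A$ is assumed. Our main result (Thm.~\ref{thm:main}) is the following.
\begin{quote}
\emph{A local rule is sound if and only if everything it certifies is also certified in the ranking domain $R_\kappa$. Here $\kappa$ is an explicit cardinal that does not depend on the functor, the modality or the system.}
\end{quote}
For Boolean and non-expansive modalities, which include all the examples in~\cite{UHH17}, one map $A\to R_\kappa$ converts all certificates into ranking arrows (Thm.~\ref{thm:translation}).

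\subsubsection{Optimal Bounds}
For least fixed points, $\kappa$ is the successor of $|A|+|\Omega|+\aleph_0$. For parity properties over a lattice whose descending sequences are countable, it is at most the successor of $|A|+|\Omega|^{\aleph_0}+\aleph_0$, whatever the number of priorities. Both bounds are optimal, and the exponent $\aleph_0$ is already necessary for the B\"uchi condition (Prop.~\ref{prop:sharp}).

\subsubsection{Completeness}
A complete ranking domain exists if and only if the least fixed-point iterations can be truncated at one ordinal in all coalgebras (Thm.~\ref{thm:complete}). If they cannot, then no set of sound local rules is complete, even approximately. This is what happens for the two-player games of~\cite{UHH17}.

\subsection{Organization of this Paper}
Nested fixed points and modalities are recalled in \S\ref{sec:prelim}. Soundness is proved in \S\ref{sec:sound} and its converse in \S\ref{sec:converse}. Completeness is characterized in \S\ref{sec:complete}, with games and probabilistic systems as examples, and \S\ref{sec:concl} concludes. The proofs of Thm.~\ref{thm:translation} and Prop.~\ref{prop:sharp} are in the appendix.

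\section{Preliminaries}\label{sec:prelim}

We work in ZFC. Functions into a lattice are ordered pointwise, and $\theta^+$ is the successor of a cardinal $\theta$. For a monotone map $g$ on a complete lattice, put
\begin{align*}
 g^\alpha(\bot)&=\textstyle\bigsqcup_{\beta<\alpha}g(g^\beta(\bot))\,,\\
 g^\alpha(\top)&=\textstyle\bigsqcap_{\beta<\alpha}g(g^\beta(\top))\,.
\end{align*}
The first sequence increases and is eventually equal to the least fixed point $\mu g$. The second decreases and is eventually equal to the greatest fixed point $\nu g$~\cite{CC79}. By the Knaster--Tarski theorem, $g(w)\sle w$ implies $\mu g\sle w$, and $w\sle g(w)$ implies $w\sle\nu g$.

\subsection{Nested Fixed Points}
Fix $m\ge1$. Let $\eta_k$ be $\mu$ for odd $k$ and $\nu$ for even $k$. We write $u\oplus w$ for the union of two functions with disjoint domains.

\begin{definition}[system, solution]\label{def:system}
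A \emph{system} over a complete lattice $\Omega$ is a set $X=X_1+\dots+X_m$ with a monotone map $f\colon\Omega^X\to\Omega^X$. The elements of $X_k$ have \emph{priority} $k$. Define $S_k\colon\Omega^{X_{>k}}\to\Omega^X$ by $S_0=\id$ and
\begin{align*}
 \Psi_{k,u}(w)&=f\bigl(S_{k-1}(u\oplus w)\bigr)\big|_{X_k}\qquad(w\in\Omega^{X_k}),\\
 S_k(u)&=S_{k-1}(u\oplus\eta_k\Psi_{k,u})\,.
\end{align*}
The \emph{solution} is $\sol(f)=S_m(\emptyset)$. For an ordinal $\kappa$, the \emph{truncated} versions $\Psi^\tk_{k,u}$, $S^\tk_k$ and $\sol^\tk(f)$ are defined by the same recursion, with each least fixed point $\mu g$ replaced by $g^\kappa(\bot)$. Greatest fixed points are not truncated.
\end{definition}

The following facts are immediate by induction on $k$. All these maps are monotone. The function $v=S_k(u)$ extends $u$, satisfies $v=f(v)$ on $X_{\le k}$, and depends only on the components of $f$ at $X_{\le k}$. Finally, $S_k^\tk$ increases with $\kappa$ and equals $S_k$ for large $\kappa$.

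\begin{lemma}[transfer]\label{lem:transfer}
Let $(X,f)$ and $(X',f')$ be systems over $\Omega$, and let $0\le k\le m$. For each priority $j$ let $\sim_j$ be a relation between $\Omega^{X_j}$ and $\Omega^{X'_j}$. Write $v\sim v'$ if $v$ and $v'$ are related at every priority where they are defined. Assume that, for each $j\le k$,
\begin{enumerate}
\item $\sim_j$ is closed under all joins and meets, including the empty ones; and
\item $v\sim v'$ implies $f(v)|_{X_j}\sim_j f'(v')|_{X'_j}$.
\end{enumerate}
Then $u\sim u'$ implies $S_k(u)\sim S'_k(u')$. The same holds for the truncated versions.
\end{lemma}
\begin{proof}
Use induction on $k$; the case $k=0$ is trivial. By the induction hypothesis and 2), $w\sim_kw'$ implies $\Psi_{k,u}(w)\sim_k\Psi'_{k,u'}(w')$. By 1), the iterates of these two maps from $\bot$, and from $\top$, are related at every ordinal. So the values chosen at priority $k$ are related, and the induction hypothesis applies once more.
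\end{proof}

\subsection{Modalities and Parity Properties}
Let $F\colon\Sets\to\Sets$ be a functor. An algebra $a\colon FD\to D$ on a complete lattice is \emph{monotone} if $v\sle v'$ implies $a\circ Fv\sle a\circ Fv'$ for all $v,v'\colon X\to D$. Equivalently, the map
\[
 \Phi_{c,a}\colon D^X\to D^X,\qquad v\mapsto a\circ Fv\circ c
\]
is monotone for every coalgebra $c\colon X\to FX$. (To see the equivalence, use constant maps $c$.)

\begin{assumption}\label{asm}
We fix a functor $F$, a complete lattice $\Omega$, a monotone algebra $\sigma\colon F\Omega\to\Omega$ called the \emph{modality}, and a function $\pr\colon F1\to\{1,\dots,m\}$.
\end{assumption}

For $t\in FX$ we write $\pr(t)$ for the priority of its image in $F1$. Thus $\pr(Fg(t))=\pr(t)$ for every function $g$. A coalgebra $c$ partitions its states into the sets $X_k=\{x\mid\pr(c(x))=k\}$.

\begin{definition}[parity property]
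For $c\colon X\to FX$ we put $\sem\sigma_c=\sol(\Phi_{c,\sigma})$ and $\sem\sigma^\tk_c=\sol^\tk(\Phi_{c,\sigma})$.
\end{definition}

For $m=1$, Asm.~\ref{asm} is the standing assumption of~\cite{UHH17}, and $\sem\sigma_c=\sem{\mu\sigma}_c$.

\begin{example}\label{ex:basic}
Let $\pow$ be the powerset functor and $\dist$ the discrete distribution functor.
\begin{enumerate}
\item \emph{Reachability games}: $m=1$, $F=\pow\pow(-)\times\{0,1\}$ and $\Omega=\{0,1\}$. Here $\sigma(\Gamma,1)=1$ and $\sigma(\Gamma,0)=\sup_{K\in\Gamma}\inf K$.
\item \emph{Probabilistic reachability}: $m=1$, $F=\dist(-)\times\{0,1\}$ and $\Omega=[0,1]$. Here $\sigma(\psi,1)=1$, and $\sigma(\psi,0)$ is the mean of $\psi$.
\item \emph{Parity games}: $F=\{1,\dots,m\}\times\pow\pow(-)$ and $\Omega=\{0,1\}$, with $\pr(k,\Gamma)=k$ and $\sigma(k,\Gamma)=\sup_{K\in\Gamma}\inf K$. Using $\pow\pow\dist$, $[0,1]$ and means instead gives stochastic parity games.
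\end{enumerate}
\end{example}

\begin{example}[{cf.\ \cite[Example~III.17]{UHH17}}]\label{ex:ordinal}
Consider the reachability game with states $x_\alpha$ for $\alpha\le\kappa$, where $c(x_0)=(\emptyset,1)$ and $c(x_\alpha)=(\{\{x_\beta\mid\beta<\alpha\}\},0)$ for $\alpha>0$. By induction, $\Phi_{c,\sigma}^\beta(\bot)(x_\alpha)=1$ if and only if $\alpha<\beta$. Hence $\sem\sigma_c(x_\kappa)=1$ and $\sem\sigma^\tk_c(x_\kappa)=0$.
\end{example}

\section{Ranking Domains for Parity Properties}\label{sec:sound}

\subsection{Ranking Domains and Ranking Arrows}

\begin{definition}[ranking domain, ranking arrow]\label{def:domain}
A \emph{ranking domain} consists of a complete lattice $R$, a monotone algebra $r\colon FR\to R$ and a map $q\colon R\to\Omega$ such that:
\begin{enumerate}
\item $q\circ r\sle\sigma\circ Fq$;
\item $q$ preserves all joins; and
\item $r$ is \emph{parity-corecursive}: for every coalgebra $c$, every odd $k$ and every $u\in R^{X_{>k}}$, the map $\Psi_{k,u}$ of the system $\Phi_{c,r}$ has exactly one fixed point.
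\end{enumerate}
A \emph{ranking arrow} for $c\colon X\to FX$ is a map $b\colon X\to R$ with $b\sle r\circ Fb\circ c$.
\end{definition}

For $m=1$, Cond.~3 says that $r$ is corecursive, and the definition is that of~\cite[Defs.~III.10--11]{UHH17}.

\begin{theorem}[soundness]\label{thm:sound}
Every ranking arrow $b$ for $c$ satisfies $q\circ b\sle\sem\sigma_c$.
\end{theorem}
\begin{proof}
Superscripts $r$ and $\sigma$ refer to the systems $\Phi_{c,r}$ and $\Phi_{c,\sigma}$. We prove by induction on $k$ that
\begin{align}
 b&\sle S^r_k(b|_{X_{>k}})\,,\label{eq:s1}\\
 q\circ S^r_k(u)&\sle S^\sigma_k(q\circ u)\quad\text{for all $u$.}\label{eq:s2}
\end{align}
Both are trivial for $k=0$, and for $k=m$ they give the theorem.

For (\ref{eq:s1}), put $u=b|_{X_{>k}}$ and $w=b|_{X_k}$. By induction $b\sle S^r_{k-1}(u\oplus w)$. Together with $b\sle\Phi_{c,r}(b)$ this gives $w\sle\Psi^r_{k,u}(w)$, so $w\sle\nu\Psi^r_{k,u}$. By Cond.~3 we have $\nu\Psi^r_{k,u}=\eta_k\Psi^r_{k,u}$. Monotonicity of $S^r_{k-1}$ gives (\ref{eq:s1}).

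For (\ref{eq:s2}), Cond.~1 and the induction hypothesis give
\[
 q\circ\Psi^r_{k,u}(w)\sle\Psi^\sigma_{k,q\circ u}(q\circ w)\quad\text{for all $w$.}
\]
So $q\circ\nu\Psi^r_{k,u}$ is a post-fixed point of $\Psi^\sigma_{k,q\circ u}$ and lies below its greatest fixed point. Likewise, Cond.~2 and induction on $\alpha$ give $q\circ(\Psi^r_{k,u})^\alpha(\bot)\sle\mu\Psi^\sigma_{k,q\circ u}$. For either parity of $k$ we get $q\circ\eta_k\Psi^r_{k,u}\sle\eta_k\Psi^\sigma_{k,q\circ u}$. Now apply the induction hypothesis again.
\end{proof}

Inequality (\ref{eq:s2}) is a form of sound abstraction for systems of fixed-point equations, as studied in~\cite{BKP20}.

\subsection{Canonical Ranking Domains}
We now organize the prioritized ordinals of~\cite{HSC16} into an algebra. Let $W_\kappa$ be the set of tuples $\va=(\alpha_j)_{j\text{ odd},\,j\le m}$ of ordinals $\le\kappa$. The preorder $\preceq_k$ compares the components with $j\ge k$ lexicographically, higher priorities being more significant. Its strict part $\prec_k$ is well-founded, and $\preceq_j$ is contained in $\preceq_k$ for $j\le k$. Let $\lhd_k$ be $\prec_k$ for odd $k$ and $\preceq_k$ for even $k$.

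\begin{definition}[$R_\kappa$]
Let $R_\kappa=\Omega^{W_\kappa}$. For $a\in R_\kappa$ and $t\in FR_\kappa$ put
\begin{align*}
 q_\kappa(a)&=\textstyle\bigsqcup_{\va}a(\va)\,,\qquad
 \pi_{k,\va}(a)=\bigsqcup_{\vb\lhd_k\va}a(\vb)\,,\\
 r_\kappa(t)(\va)&=\sigma\bigl(F\pi_{\pr(t),\va}(t)\bigr)\,.
\end{align*}
\end{definition}

For $v\colon X\to R_\kappa$ and $x\in X_k$, the definition unfolds to
\begin{equation}\label{eq:canon}
 \Phi_{c,r_\kappa}(v)(x)(\va)=\Phi_{c,\sigma}(\pi_{k,\va}\circ v)(x)\,.
\end{equation}

\begin{proposition}\label{prop:canon}
$(R_\kappa,r_\kappa,q_\kappa)$ is a ranking domain.
\end{proposition}
\begin{proof}
Monotonicity follows from (\ref{eq:canon}). Cond.~1 follows from $\pi_{k,\va}\sle q_\kappa$, and Cond.~2 is clear.

For Cond.~3, a fixed point exists by monotonicity. Let $k$ be odd, and suppose that $w\ne w'$ are fixed points of $\Psi_{k,u}$. Choose a $\prec_k$-minimal $\va$ such that $w(x)(\va)\ne w'(x)(\va)$ for some $x$. Let $I=\{\vb\mid\vb\prec_k\va\}$. Write $v\sim v'$ if $v$ and $v'$ agree, at every state, on the coordinates in $I$. Then $u\oplus w\sim u\oplus w'$.

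The set $I$ is downward closed for $\lhd_j$ whenever $j\le k$. So by (\ref{eq:canon}) the relation $\sim$ satisfies the hypotheses of Lem.~\ref{lem:transfer}, and $S_{k-1}(u\oplus w)\sim S_{k-1}(u\oplus w')$. The map $\pi_{k,\va}$ reads only coordinates in $I$. Hence (\ref{eq:canon}) gives $\Psi_{k,u}(w)(x)(\va)=\Psi_{k,u}(w')(x)(\va)$, a contradiction.
\end{proof}

The next lemma is the construction of progress measures from approximants~\cite{HSC16,BKMP19}, in the truncated form that we need.

\begin{lemma}\label{lem:table}
For every system $(X,f)$ there are $V_\va\in\Omega^X$, for $\va\in W_\kappa$, such that $V_{(\kappa,\dots,\kappa)}=\sol^\tk(f)$ and
\[
 V_\va(x)\sle\textstyle\bigsqcup_{\vb\lhd_k\va}f(V_\vb)(x)\qquad(x\in X_k).
\]
\end{lemma}
\begin{proof}
Given $\va$, put $u_m=\emptyset$ and $u_{k-1}=u_k\oplus w_k$. Here $w_k$ is $(\Psi^\tk_{k,u_k})^{\alpha_k}(\bot)$ for odd $k$ and $\nu\Psi^\tk_{k,u_k}$ for even $k$. Let $V_\va=u_0$. The function $u_k$ depends only on the $\alpha_j$ with $j>k$. If $\alpha_j=\kappa$ for all odd $j<k$, then $V_\va=S^\tk_{k-1}(u_k\oplus w_k)$, and so $f(V_\va)|_{X_k}=\Psi^\tk_{k,u_k}(w_k)$. Taking all components equal to $\kappa$ gives the first claim.

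For general $\va$, let $\vb$ be obtained by raising the components below $k$ to $\kappa$. If $k$ is even, then $\vb\preceq_k\va$ and $V_\va|_{X_k}=w_k=f(V_\vb)|_{X_k}$. If $k$ is odd, let $\vb_\gamma$ be $\vb$ with its $k$-th component changed to $\gamma<\alpha_k$. Then $\vb_\gamma\prec_k\va$, and $w_k=\bigsqcup_{\gamma<\alpha_k}f(V_{\vb_\gamma})|_{X_k}$ by the definition of the iterates.
\end{proof}

\begin{corollary}\label{cor:table}
Every coalgebra $c$ has a ranking arrow $b\colon X\to R_\kappa$ with $\sem\sigma^\tk_c\sle q_\kappa\circ b$.
\end{corollary}
\begin{proof}
Apply Lem.~\ref{lem:table} to $\Phi_{c,\sigma}$ and put $b(x)(\va)=V_\va(x)$. This is a ranking arrow by (\ref{eq:canon}) and monotonicity.
\end{proof}

\section{The Converse of Soundness}\label{sec:converse}

\subsection{Local Rules}

\begin{definition}[local rule]
A \emph{local rule} $(A,L,e)$ consists of a set $A$ of labels, a relation $L\subseteq A\times FA$ and a map $e\colon A\to\Omega$. A \emph{certificate} for $c\colon X\to FX$ is a map $b\colon X\to A$ such that
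\[
 \bigl(b(x),\,Fb(c(x))\bigr)\in L\quad\text{for all }x\in X.
\]
The rule is \emph{sound} if $e\circ b\sle\sem\sigma_c$ for every coalgebra $c$ and every certificate $b$ for $c$. A ranking domain \emph{subsumes} the rule if, for all such $c$ and $b$, there is a ranking arrow $b'$ for $c$ with $e\circ b\sle q\circ b'$.
\end{definition}

\begin{example}
A ranking domain is a local rule, with $A=R$, $e=q$ and $L=\{(a,t)\mid a\sle r(t)\}$. So are $\eps$-additive ranking supermartingales: take $A=[0,\infty]$, let $e$ be the indicator of $[0,\infty)$, and require $a\ge\eps+\mathrm{mean}(\psi)$ for a non-accepting transition $\psi$. A rule that uses several functions on states has a product as its label set. A rule with a global parameter, such as $\eps$, is a set of local rules.
\end{example}

Let $\lambda$ be the least infinite regular cardinal such that $\Omega$ has no strictly decreasing sequence of length $\lambda$. Thus $\lambda=\omega$ for finite $\Omega$, and $\lambda=\omega_1$ for $[0,1]$. Put
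\begin{equation}\label{eq:theta}
 \theta(A)=\begin{cases}
 |A|+|\Omega|+\aleph_0&(m=1),\\
 |A|+\sup_{\gamma<\lambda}|\Omega|^{|\gamma|}+\aleph_0&(m\ge2).
 \end{cases}
\end{equation}

\begin{theorem}[main theorem]\label{thm:main}
Let $(A,L,e)$ be a local rule and let $\kappa=\theta(A)^+$. The following are equivalent.
\begin{enumerate}
\item The rule is sound.
\item $e\circ b\sle\sem\sigma^\tk_c$ for every coalgebra $c$ and every certificate $b$ for $c$.
\item The ranking domain $R_\kappa$ subsumes the rule.
\item Some ranking domain subsumes the rule.
\end{enumerate}
\end{theorem}

The hard implication is 1)$\Rightarrow$2). Given a certified coalgebra, we build another one from copies of its states, redirecting transitions between states with equal labels. A local rule cannot detect this change. We arrange that the \emph{exact} solution of the new coalgebra lies below the \emph{truncated} solution of the old one.

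\subsection{Rewiring}\label{subsec:rewiring}
Fix $c\colon X\to FX$ and a map $b\colon X\to A$, and write $f=\Phi_{c,\sigma}$.

\begin{definition}[rewiring]
Let $0\le k\le m$. A \emph{$k$-rewiring} consists of:
\begin{itemize}
\item a set $Y=Y_1+\dots+Y_m$ with $Y_j=X_j$ for $j>k$;
\item a priority-preserving map $h\colon Y\to X$ that is the identity on $X_{>k}$; and
\item maps $s\colon X\to Y$ and $g_y\colon X\to Y$, for $y\in Y_{\le k}$, with $b\circ h\circ s=b$ and $b\circ h\circ g_y=b$.
\end{itemize}
It determines a system $f^Y$ on $Y$ by
\[
 f^Y(v)(y)=f(v\circ g_y)(h(y))\qquad(y\in Y_{\le k}).
\]
The other components of $f^Y$ play no role and are set to $\bot$. The \emph{behavior} of the rewiring is the monotone map
\[
 B\colon\Omega^{X_{>k}}\to\Omega^X,\qquad B(u)=S^Y_k(u)\circ s\,,
\]
where $S^Y_k$ is the untruncated solution map of $f^Y$.
\end{definition}

So $y$ is a copy of $h(y)$ whose successors are redirected by $g_y$. The map $s$ selects a representative for each old state.

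\begin{lemma}\label{lem:rule}
If $b$ is a certificate of a sound rule $(A,L,e)$, then $e\circ b\sle B(\emptyset)$ for the behavior $B$ of every $m$-rewiring.
\end{lemma}
\begin{proof}
Define $d\colon Y\to FY$ by $d(y)=Fg_y(c(h(y)))$. It induces the given priorities on $Y$, and $\Phi_{d,\sigma}=f^Y$. Since $F(b\circ h)(d(y))=Fb(c(h(y)))$, the map $b\circ h$ is a certificate for $d$. Therefore $e\circ b=e\circ b\circ h\circ s\sle\sem\sigma_d\circ s=B(\emptyset)$.
\end{proof}

Rewirings are built one priority at a time. Each new state of priority $k$ receives a private copy of the lower priorities.

\begin{lemma}[gluing]\label{lem:glue}
Let $1\le k\le m$, and let $h\colon Z\to X_k$ be a function. For each $z\in Z+\{*\}$, suppose we are given a $(k-1)$-rewiring with behavior $B^z$, and a map $\phi^z\colon X_k\to Z$ with $b\circ h\circ\phi^z=b|_{X_k}$. Define $\Xi_u\colon\Omega^Z\to\Omega^Z$ by
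\[
 \Xi_u(w)(z)=f\bigl(B^z(u\oplus(w\circ\phi^z))\bigr)(h(z))\,.
\]
Then there is a $k$-rewiring with behavior
\[
 B(u)=B^*\bigl(u\oplus((\eta_k\Xi_u)\circ\phi^*)\bigr)\,.
\]
\end{lemma}
\begin{proof}
Write $(Y^z,h^z,s^z,g^z)$ for the given rewirings. Put $Y_j=\coprod_{z\in Z+\{*\}}Y^z_j$ for $j<k$, $Y_k=Z$, and $Y_j=X_j$ for $j>k$. Extend $h$ to $Y$ by the maps $h^z$ and the identity. Let $\iota^z\colon Y^z\to Y$ be the inclusion on $Y^z_{<k}$, the map $\phi^z$ on $X_k$, and the identity on $X_{>k}$. It preserves priorities, and $b\circ h\circ\iota^z=b\circ h^z$. We obtain a $k$-rewiring by putting
\[
 s=\iota^*\circ s^*,\qquad g_z=\iota^z\circ s^z,\qquad g_y=\iota^z\circ g^z_y
\]
for $z\in Z$ in the second equation, and $y\in Y^z_{<k}$ in the third.

For $y\in Y^z_{<k}$ we have $f^Y(v)(\iota^z(y))=f^{Y^z}(v\circ\iota^z)(y)$. Apply Lem.~\ref{lem:transfer} to the relation $v'=v\circ\iota^z$ and compose with $s^z$. This gives
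\[
 S^Y_{k-1}(u\oplus w)\circ\iota^z\circ s^z=B^z(u\oplus(w\circ\phi^z))\,.
\]
For $z\in Z$, this says that the map $\Psi_{k,u}$ of $f^Y$ is $\Xi_u$. For $z=*$, it gives the formula for $B$.
\end{proof}

\subsection{Proof of the Main Theorem}
The induction must treat several parameters $u$ at once, because an enclosing greatest fixed point runs through many approximants.

\begin{lemma}\label{lem:key}
Let $\kappa=\theta(A)^+$ and $0\le k\le m$. Let $U\subseteq\Omega^{X_{>k}}$ satisfy $|U|<\lambda$; if $m=1$, assume $|U|\le1$. Then some $k$-rewiring satisfies
\[
 B(u)\sle S^\tk_k(u)\quad\text{for all }u\in U.
\]
\end{lemma}
\begin{proof}
Use induction on $k$. For $k=0$ take $Y=X$ and $h=s=\id$. For $k>0$ write $\Psi_u$ for the truncated map $\Psi^\tk_{k,u}$. In both cases below we apply Lem.~\ref{lem:glue} with $Z=X_k$ and $\phi^z=\id$.

\smallskip
\emph{Odd $k$.} Let $w^u_\alpha=\Psi_u^\alpha(\bot)$. Let $D_\alpha\subseteq A\times\Omega^U$ consist of the pairs $(a,(p_u)_{u\in U})$ for which some $x\in X_k$ satisfies
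\[
 b(x)=a\quad\text{and}\quad w^u_\alpha(x)\sle p_u\ \text{ for all }u\in U.
\]
These sets decrease with $\alpha$, and $|A\times\Omega^U|\le\theta(A)<\kappa$. So $D_\alpha=D_{\alpha+1}$ for some $\alpha<\kappa$, which we fix. For $x\in X_k$, the pair $(b(x),(w^u_\alpha(x))_u)$ lies in $D_\alpha$ and hence in $D_{\alpha+1}$. We can therefore choose $h(x)\in X_k$ with
\[
 b(h(x))=b(x),\qquad w^u_{\alpha+1}(h(x))\sle w^u_\alpha(x)\quad(u\in U).
\]
Let $B'$ be the behavior given by the induction hypothesis for $\{u\oplus w^u_\alpha\mid u\in U\}$. Glue with this $h$, and with $B^z=B'$ for all $z$. For $u\in U$ and $x\in X_k$,
\begin{align*}
 \Xi_u(w^u_\alpha)(x)&=f\bigl(B'(u\oplus w^u_\alpha)\bigr)(h(x))\\
 &\sle\Psi_u(w^u_\alpha)(h(x))\\
 &=w^u_{\alpha+1}(h(x))\sle w^u_\alpha(x)\,.
\end{align*}
Hence $\mu\Xi_u\sle w^u_\alpha\sle w^u_\kappa$, and
\[
 B(u)\sle B'(u\oplus w^u_\alpha)\sle S^\tk_{k-1}(u\oplus w^u_\kappa)=S^\tk_k(u)\,.
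\]

\emph{Even $k$.} Let $w^u_\beta=\Psi_u^\beta(\top)$. For $x\in X_k$ and $u\in U$, the sequence $\beta\mapsto\Psi_u(w^u_\beta)(x)$ decreases in $\Omega$. Let $J(x,u)$ be the set of ordinals at which it takes a value for the first time. The values at these ordinals decrease strictly, so $|J(x,u)|<\lambda$. Since $\lambda$ is regular, the set
\[
 U_x=\{u\oplus w^u_\beta\mid u\in U,\ \beta\in J(x,u)\}
\]
has fewer than $\lambda$ elements. Use the induction hypothesis to get $B^x$ for $U_x$, and $B^*$ for $\{u\oplus\nu\Psi_u\mid u\in U\}$. Glue with $h=\id$.

Fix $u\in U$, $x\in X_k$ and any ordinal $\beta$. There is $\gamma\le\beta$ in $J(x,u)$ with $\Psi_u(w^u_\gamma)(x)=\Psi_u(w^u_\beta)(x)$. Then
\begin{align*}
 \Xi_u(w^u_\beta)(x)&\sle\Xi_u(w^u_\gamma)(x)=f\bigl(B^x(u\oplus w^u_\gamma)\bigr)(x)\\
 &\sle\Psi_u(w^u_\gamma)(x)=\Psi_u(w^u_\beta)(x)\,.
\end{align*}
Thus $\Xi_u(w^u_\beta)\sle\Psi_u(w^u_\beta)$ for all $\beta$. By induction on $\beta$ we get $\nu\Xi_u\sle w^u_\beta$ for all $\beta$, that is, $\nu\Xi_u\sle\nu\Psi_u$. Therefore
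\[
 B(u)\sle B^*(u\oplus\nu\Psi_u)\sle S^\tk_k(u)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Thm.~\ref{thm:main})]
Assume 1), and let $b$ be a certificate for $c$. Lem.~\ref{lem:key}, with $k=m$ and $U=\{\emptyset\}$, gives an $m$-rewiring with $B(\emptyset)\sle\sem\sigma^\tk_c$. Then Lem.~\ref{lem:rule} gives 2). Cor.~\ref{cor:table} gives 2)$\Rightarrow$3), Prop.~\ref{prop:canon} gives 3)$\Rightarrow$4), and Thm.~\ref{thm:sound} gives 4)$\Rightarrow$1).
\end{proof}

\begin{remark}
The odd step is a pigeonhole argument in the tradition of boundedness theorems for inductive definitions~\cite{BM78} and of pumping arguments for closure ordinals in the $\mu$-calculus~\cite{ABL25}. The even step makes it usable under alternation. The outer iteration can be arbitrarily long, but each state needs to see fewer than $\lambda$ of its stages.
\end{remark}

\subsection{Translating Labels}
In Thm.~\ref{thm:main} the ranking arrow may depend on the whole system. For the usual modalities it can be read off from the label of each state.

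Let $\Omega$ be a nonempty closed subset of $[0,1]$. Call $\sigma$ \emph{non-expansive} if $v'\le v+\eps$ implies $\sigma\circ Fv'\le\sigma\circ Fv+\eps$, for all $\eps\ge0$ and $v,v'\colon X\to\Omega$. Every monotone modality on $\{0,1\}$ is non-expansive, and so are those built from suprema, infima and means. A \emph{translation} of $(A,L,e)$ into a ranking domain is a map $\tau\colon A\to R$ such that, for every certificate $b$, the map $\tau\circ b$ is a ranking arrow and $e\circ b\sle q\circ\tau\circ b$.

\begin{theorem}[translation]\label{thm:translation}
Let $\sigma$ be non-expansive. A local rule $(A,L,e)$ is sound if and only if it has a translation into $R_\kappa$, where $\kappa=(|A|+\aleph_0)^+$.
\end{theorem}

For parity conditions on graphs, this is the known mapping into universal graphs~\cite{EJ91,CFGO22,Ohl23}. The statement does not extend to arbitrary lattices.

\begin{example}
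Let $m=1$, $\Omega=\{0,1\}^2$ and $FX=\{t_1,t_2\}+X$. Put $\sigma(t_1)=(1,0)$ and $\sigma(t_2)=(0,1)$. On the second summand, put $\sigma(\bot)=\bot$ and $\sigma(v)=\top$ for $v\ne\bot$. Consider the rule
\[
 L=\{(a_0,t_1),(a_0,t_2),(a_1,a_0)\}
\]
with $e(a_0)=\bot$ and $e(a_1)=\top$. It is sound, because a state labeled $a_0$ never has value $\bot$. A translation $\tau$ into any ranking domain would satisfy $q(\tau(a_0))\sle\sigma(t_1)\sqcap\sigma(t_2)=\bot$, by Cond.~1 of Def.~\ref{def:domain}. The same condition then gives $q(\tau(a_1))\sle\sigma(\bot)=\bot$, contradicting $e(a_1)=\top$.
\end{example}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
Let $\chi$ and $\gamma$ be infinite cardinals. In each of the following cases there is a sound local rule that violates Cond.~2 of Thm.~\ref{thm:main} at the ordinal $\kappa$.
\begin{enumerate}
\item Any $\kappa<\chi^+$, with $m=1$, $|\Omega|=2$ and $|A|\le\chi$.
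\item Any $\kappa<\chi^+$, with $m=1$, $|A|=1$, $|\Omega|\le\chi$ and $\lambda=\omega$.
\item Any $\kappa<(\chi^\gamma)^+$, with $m=2$, $|A|=3$, $|\Omega|=\chi^{<\gamma}$ and $\lambda\le\gamma^+$.
\end{enumerate}
\end{proposition}

Consider bounds that depend only on $\lambda$ and on infinite upper bounds for $|A|$ and $|\Omega|$. Among these, (\ref{eq:theta}) is optimal for $m=1$ and for $\lambda=\omega$, by 1) and 2). It is optimal for $\lambda=\omega_1$ by 1) and 3), with $\gamma=\omega$. Under the generalized continuum hypothesis it is optimal for all $\lambda\le\chi^+$, where $\chi$ bounds $|\Omega|$. Indeed, use 2) if $\lambda\le\mathrm{cf}\,\chi$, and 3) with $\gamma=\mathrm{cf}\,\chi$ otherwise.

\begin{remark}[general fixed-point formulas]\label{rem:formulas}
Consider equations $u_k=_{\eta_k}\sigma_k\circ G\langle u_1,\dots,u_m\rangle\circ c$ over a $G$-coalgebra $c$, as in the coalgebraic $\mu$-calculus. They define a parity property of the product coalgebra on $\{1,\dots,m\}\times X$, for the functor $F=\{1,\dots,m\}\times G((-)^m)$. So Thm.~\ref{thm:sound} and Cor.~\ref{cor:table} apply to such formulas.

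The converse fails for rules that are only required to be sound on these products. Take $G=\pow$ and
\[
 u_1=_\mu\Box u_1\vee\Diamond u_2\,,\qquad u_2=_\nu\Diamond u_2\,.
\]
Every state satisfies $u_1$: it either has an infinite path or is well-founded. So the one-label rule that claims $u_1$ everywhere is sound. On the ordinals $\le\kappa$, with $\alpha\to\beta$ for $\beta<\alpha$, the $\kappa$-truncated solution does not contain the state $\kappa$. By Thm.~\ref{thm:main}, applied to a ranking domain itself, no ranking domain certifies $u_1$ on all systems.
\end{remark}

\section{Completeness for Games and Probabilistic Systems}\label{sec:complete}

A sound local rule, and in particular a ranking domain, is \emph{complete} if every coalgebra $c$ has a certificate $b$ with $e\circ b=\sem\sigma_c$. A set of sound local rules is \emph{approximately complete} if, for every $c$, the join of all the bounds $e\circ b$ certified by its members is $\sem\sigma_c$.

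\begin{theorem}[existence of complete domains]\label{thm:complete}
The following are equivalent.
\begin{enumerate}
\item Some ranking domain is complete.
\item Some sound local rule is complete.
\item Some set of sound local rules is approximately complete.
\item There is an ordinal $\kappa$ with $\sem\sigma^\tk_c=\sem\sigma_c$ for all coalgebras $c$.
\end{enumerate}
For $\kappa$ as in 4), the domain $R_\kappa$ is complete.
\end{theorem}
\begin{proof}
The implications 1)$\Rightarrow$2)$\Rightarrow$3) are immediate. Assume 3), and take $\kappa\ge\theta(A)^+$ for all label sets $A$ of the given rules. By Thm.~\ref{thm:main}, every certified bound lies below $\sem\sigma^\tk_c$. Their join is $\sem\sigma_c$, so 4) holds. Under 4), Cor.~\ref{cor:table} and Thm.~\ref{thm:sound} show that $R_\kappa$ is complete.
\end{proof}

\begin{corollary}
No ranking domain for reachability games is complete, and no set of sound local rules for them is approximately complete.
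\end{corollary}
\begin{proof}
Example~\ref{ex:ordinal} refutes 4) for every $\kappa$.
\end{proof}

Thus the incompleteness observed in~\cite[Example~III.17]{UHH17} cannot be removed by a different choice of values.

\begin{corollary}
If $F$ has a final coalgebra, then every monotone modality and every priority function admit a complete ranking domain.
\end{corollary}
\begin{proof}
Let $\zeta$ be the final coalgebra, and choose $\kappa$ with $\sem\sigma^\tk_\zeta=\sem\sigma_\zeta$. The homomorphism $h$ from a coalgebra $c$ to $\zeta$ preserves priorities, and $\Phi_{c,\sigma}(v\circ h)=\Phi_{\zeta,\sigma}(v)\circ h$. By Lem.~\ref{lem:transfer},
\[
 \sem\sigma^\tk_c=\sem\sigma^\tk_\zeta\circ h=\sem\sigma_\zeta\circ h=\sem\sigma_c\,.\qedhere
\]
\end{proof}

This covers all accessible functors~\cite{Barr93}, such as those for Markov chains and countably branching stochastic games. A final coalgebra is not necessary, however, and the answer can depend on the modality.

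\begin{example}[Markov decision processes]
Let $m=1$ and $F=\pow\dist(-)\times\{0,1\}$, with $\sigma(\Gamma,1)=1$. Suppose first that $\sigma(\Gamma,0)$ is the supremum of the means of the distributions in $\Gamma$. By monotone convergence $\Phi_{c,\sigma}$ preserves joins of increasing $\omega$-chains, so $R_\omega$ is complete. Suppose instead that it is the infimum. Then Example~\ref{ex:ordinal}, written with Dirac distributions, shows that no sound local rule is complete.
\end{example}

\section{Conclusions and Future Work}\label{sec:concl}
Ranking domains are sound for parity properties, and every sound local rule is subsumed by one of them. This determines when a complete domain exists and how large its ordinals must be.

Several questions remain. For lattices with uncountable descending sequences, we have shown the bound (\ref{eq:theta}) to be optimal in all cases only under the generalized continuum hypothesis. The results concern the category $\Sets$; measurable certificates would need a measurable version of the choices in Lem.~\ref{lem:key}. Rules that compare pairs of distant states, such as transition invariants, are not local in our sense. Finally, the canonical domains are transfinite, and we make no claim about the automatic synthesis of their ranking arrows.

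\begin{thebibliography}{99}
\bibitem{UHH17} N.~Urabe, M.~Hara and I.~Hasuo, ``Categorical liveness checking by corecursive algebras,'' \emph{LICS}, 2017. arXiv:1704.04872.
\bibitem{CS13} A.~Chakarov and S.~Sankaranarayanan, ``Probabilistic program analysis with martingales,'' \emph{CAV}, 2013.
\bibitem{CUV09} V.~Capretta, T.~Uustalu and V.~Vene, ``Corecursive algebras: A study of general structured corecursion,'' \emph{SBMF}, 2009.
\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla, ``Tree automata, mu-calculus and determinacy,'' \emph{FOCS}, 1991.
\bibitem{Jur00} M.~Jurdzi\'nski, ``Small progress measures for solving parity games,'' \emph{STACS}, 2000.
\bibitem{HSC16} I.~Hasuo, S.~Shimizu and C.~C\^{\i}rstea, ``Lattice-theoretic progress measures and coalgebraic model checking,'' \emph{POPL}, 2016. arXiv:1511.00346.
\bibitem{BKMP19} P.~Baldan, B.~K\"onig, C.~Mika-Michalski and T.~Padoan, ``Fixpoint games on continuous lattices,'' \emph{POPL}, 2019. arXiv:1810.11404.
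\bibitem{KU26} S.~Kura and H.~Unno, ``Solving first-order fixed-point logics via a least-to-greatest transformation based on game semantics,'' arXiv:2607.10650, 2026.
\bibitem{KHK21} M.~Kori, I.~Hasuo and S.~Katsumata, ``Fibrational initial algebra-final coalgebra coincidence over initial algebras: Turning verification witnesses upside down,'' \emph{CONCUR}, 2021. arXiv:2105.04817.
\bibitem{KUT26} S.~Kura, H.~Unno and T.~Tsukada, ``Supermartingales for unique fixed points: A unified approach to lower bound verification,'' \emph{PLDI}, 2026. arXiv:2504.04132.
\bibitem{MS25} R.~Majumdar and V.~R. Sathiyanarayana, ``Sound and complete proof rules for probabilistic termination,'' \emph{POPL}, 2025.
\bibitem{KU25} S.~Kura and H.~Unno, ``A hierarchy of supermartingales for $\omega$-regular verification,'' arXiv:2512.00270, 2025.
\bibitem{AGIR26} A.~Abate, M.~Giacobbe, S.~Ichtchenko and D.~Roy, ``Complete $\omega$-regular supermartingale certificates,'' \emph{LICS}, 2026. arXiv:2605.21134.
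\bibitem{CFGO22} T.~Colcombet, N.~Fijalkow, P.~Gawrychowski and P.~Ohlmann, ``The theory of universal graphs for infinite duration games,'' \emph{Log. Methods Comput. Sci.}, vol.~18, 2022. arXiv:2104.05262.
\bibitem{Ohl23} P.~Ohlmann, ``Characterizing positionality in games of infinite duration over infinite graphs,'' \emph{TheoretiCS}, vol.~2, 2023.
\bibitem{CC79} P.~Cousot and R.~Cousot, ``Constructive versions of Tarski's fixed point theorems,'' \emph{Pacific J. Math.}, vol.~82, 1979.
\bibitem{BKP20} P.~Baldan, B.~K\"onig and T.~Padoan, ``Abstraction, up-to techniques and games for systems of fixpoint equations,'' \emph{CONCUR}, 2020. arXiv:2003.08877.
\bibitem{BM78} J.~Barwise and Y.~N. Moschovakis, ``Global inductive definability,'' \emph{J. Symbolic Logic}, vol.~43, 1978.
\bibitem{ABL25} B.~Afshari, G.~Barlucchi and G.~E. Leigh, ``The limit of recursion in state-based systems,'' arXiv:2511.02594, 2025.
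\bibitem{Barr93} M.~Barr, ``Terminal coalgebras in well-founded set theory,'' \emph{Theoret. Comput. Sci.}, vol.~114, 1993.
\bibitem{Mio12} M.~Mio, ``On the equivalence of game and denotational semantics for the probabilistic $\mu$-calculus,'' \emph{Log. Methods Comput. Sci.}, vol.~8, 2012.
\end{thebibliography}

\appendix

\subsection{Proof of Thm.~\ref{thm:translation}}
Let $\sigma$ be non-expansive, and fix $c$, $b$ and $f$ as in \S\ref{subsec:rewiring}. Put
\[
 \overline v(x)=\inf\{v(y)\mid b(y)=b(x)\}\,,\qquad\hat f(v)=f(\overline v)\,.
\]
Write $\hat S_k$ and $\hat\Psi_{k,u}$ for the maps of the system $\hat f$. In this system an adversary may replace each successor by any state with the same label. We first show that rewirings come within $\eps$ of this adversary. The geometric error budget is the usual device for $\eps$-optimal strategies; compare~\cite{Mio12}.

\begin{lemma}\label{lem:eps}
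For all $0\le k\le m$, $u\in\Omega^{X_{>k}}$ and $\eps>0$, some $k$-rewiring satisfies $B(u)\le\overline{\hat S_k(u)}+\eps$.
\end{lemma}
\begin{proof}
Use induction on $k$. For $k=0$ take $Y=X$ and $h=\id$. Choose $s(x)$ with the same label as $x$ and with $u(s(x))\le\overline u(x)+\eps$.

Let $k>0$. Write $\hat\Psi=\hat\Psi_{k,u}$ and $\eps_n=3^{-n}\eps$. The behavior of any rewiring is non-expansive, by Lem.~\ref{lem:transfer} for the relations $v'\le v+\eps'$. Hence, for $w\in\Omega^{X_k}$ and $n\in\mathbb N$, the induction hypothesis gives a $(k-1)$-rewiring whose behavior $B_{w,n}$ satisfies
\begin{equation}\label{eq:e1}
 B_{w,n}(u\oplus w')\le\overline{\hat S_{k-1}(u\oplus w)}+2\eps_n
\end{equation}
whenever $w'\le w+\eps_n$. For such $w'$ it follows that
\begin{equation}\label{eq:e2}
 f\bigl(B_{w,n}(u\oplus w')\bigr)\big|_{X_k}\le\hat\Psi(w)+2\eps_n\,.
\end{equation}
We apply Lem.~\ref{lem:glue}, with $h$ the projection onto $X_k$.

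\smallskip
\emph{Odd $k$.} Let $w=\mu\hat\Psi$ and $Z=X_k\times\mathbb N$. For $z=(x,n)$ take $B^z=B_{w,n+1}$ and $\phi^z=(-,n+1)$. Consider the $p\in\Omega^Z$ with $p(-,n)\le w+\eps_n$ for all $n$. They are closed under joins and, by (\ref{eq:e2}), under $\Xi_u$. So $\mu\Xi_u$ is among them. Take $B^*=B_{w,1}$ and $\phi^*=(-,1)$. Then (\ref{eq:e1}) gives the claim.

\smallskip
\emph{Even $k$.} Let $w_\beta=\hat\Psi^\beta(\top)$, and choose $\delta$ with $w_\delta=\nu\hat\Psi$. Let $Z$ be the set of triples $(x,\beta,n)$ with $x\in X_k$, $\beta\le\delta$ and $n\in\mathbb N$. For $z=(x,\beta,n)$ with $\beta>0$, the definition of $w_\beta$ lets us choose $\gamma<\beta$ with
\[
 \hat\Psi(w_\gamma)(x)\le w_\beta(x)+\eps_{n+1}\,.
\]
For $\beta=0$ put $\gamma=0$. Take $B^z=B_{w_\gamma,n+1}$ and $\phi^z=(-,\gamma,n+1)$.

We claim that $p=\nu\Xi_u$ satisfies $p(-,\beta,n)\le w_\beta+\eps_n$ for all $\beta\le\delta$ and all $n$. This is trivial for $\beta=0$. For $\beta>0$, induction on $\beta$ gives $p\circ\phi^z\le w_\gamma+\eps_{n+1}$. So by (\ref{eq:e2}),
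\[
 p(z)=\Xi_u(p)(z)\le w_\beta(x)+3\eps_{n+1}=w_\beta(x)+\eps_n\,.
\]
Take $B^*=B_{w_\delta,1}$ and $\phi^*=(-,\delta,1)$, and apply (\ref{eq:e1}).
\end{proof}

\begin{lemma}\label{lem:hat}
For $\kappa=(|A|+\aleph_0)^+$ we have $\sol^\tk(\hat f)=\sol(\hat f)$.
\end{lemma}
\begin{proof}
Let $k$ be odd. For $w\in\Omega^{X_k}$ define $\check w\in\Omega^A$ by
\[
 \check w(a)=\inf\{w(x)\mid x\in X_k,\ b(x)=a\}\,,
\]
where the empty infimum is $\top$. The value $\hat f(v)$ depends on $w=v|_{X_k}$ only through $\check w$. Apply Lem.~\ref{lem:transfer} at level $k-1$, with the relation $\check w=\check w'$ at priority $k$ and equality elsewhere. It shows that $\hat\Psi_{k,u}(w)$ depends only on $\check w$.

Let $w_\alpha=\hat\Psi_{k,u}^\alpha(\bot)$. Each coordinate of $\check w_\alpha$ is an increasing sequence of reals, so it increases strictly at only countably many steps. Hence $\check w_\alpha=\check w_{\alpha+1}$ for some $\alpha<\kappa$. Then $w_{\alpha+1}=w_{\alpha+2}$, and so $w_\kappa=\mu\hat\Psi_{k,u}$. The lemma follows by induction on $k$.
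\end{proof}

\begin{proof}[Proof (Thm.~\ref{thm:translation})]
A rule with a translation is sound by Thm.~\ref{thm:sound}. Conversely, let the rule be sound. Let $P\subseteq L$ be the set of pairs that occur at some state of some certified coalgebra. Choose one such coalgebra for each pair, and let $(c,b)$ be the coproduct of these coalgebras and their certificates. Then $b$ is a certificate for $c$, and every pair of $P$ occurs in it.

Apply Lem.~\ref{lem:table} to $\hat f$, and put
\[
 \tau(a)(\va)=\inf\{V_\va(x)\mid b(x)=a\}\,.
\]
Thus $\tau(b(x))(\va)=\overline{V_\va}(x)$. For $x\in X_k$,
\begin{align*}
 \tau(b(x))(\va)&\le V_\va(x)\le\textstyle\sup_{\vb\lhd_k\va}f(\overline{V_\vb})(x)\\
 &\le f(\pi_{k,\va}\circ\tau\circ b)(x)\\
 &=r_\kappa\bigl(F\tau(Fb(c(x)))\bigr)(\va)\,.
\end{align*}
So $\tau(a)\sle r_\kappa(F\tau(t))$ for all $(a,t)\in P$. Consequently $\tau\circ b'$ is a ranking arrow for every certificate $b'$ of every coalgebra.

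Lemmas~\ref{lem:rule} and~\ref{lem:eps} give $e\circ b\le\overline{\sol(\hat f)}+\eps$ for every $\eps>0$. By Lem.~\ref{lem:hat},
\[
 e\circ b\le\overline{V_{(\kappa,\dots,\kappa)}}\le q_\kappa\circ\tau\circ b\,.
\]
Every label that occurs in some certificate occurs in $b$. Hence $\tau$ is a translation.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:sharp}}

\emph{Case 1.} Use reachability games, with the ranking domain of ordinals $\le\kappa+1$ from~\cite[Example~III.15]{UHH17}. Its labels $\le\kappa$ claim the value $1$. In Example~\ref{ex:ordinal} the labeling $x_\alpha\mapsto\alpha$ is a certificate, but $\sem\sigma^\tk_c(x_\kappa)=0$.

\smallskip
\emph{Case 2.} Let $F$ be the identity functor, $\Omega$ the set of ordinals $\le\kappa+1$, and $\sigma(\alpha)=\min(\alpha+1,\kappa+1)$. By considering its least value, we see that any fixed point of $\Phi_{c,\sigma}$ is constantly $\kappa+1$. So the one-label rule claiming $\kappa+1$ is sound. The truncated solution is constantly $\kappa$.

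\smallskip
\emph{Case 3.} We use the outer greatest fixed point to compare long names for ordinals, one letter at a time.

\emph{The lattice.} Let $T$ consist of the words of length $<\gamma$ over the alphabet $\chi$, together with a least element $\bot$. For words, $s\sle s'$ means that $s'$ is a prefix of $s$. The join of a nonempty set of words is their longest common prefix, so $T$ is a complete lattice. Let $\Omega=T\times\{0,1\}$. It has cardinality $\chi^{<\gamma}$ and no strictly decreasing sequence of length $\gamma^+$.

Write $\ell(s)$ for the length of $s$, with $\ell(\bot)=\gamma$. Choose distinct words $z_\xi$ of length $\gamma$, for $\xi\le\kappa$. Write $z|n$ for the prefix of length $n$, with $z|n=\bot$ for $n\ge\gamma$.

\emph{The modality.} The set $FX$ has three kinds of elements:
\[
 \mathsf{test}(y),\quad\mathsf{clock}(x),\quad
 \mathsf{node}_\xi\bigl(y,(x_\zeta)_{\zeta<\xi}\bigr)\ \ (\xi\le\kappa),
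\]
with arguments in $X$. Clocks have priority $2$, and the others have priority $1$. We call $\xi$ the \emph{type} of a node and the $x_\zeta$ its \emph{children}. Define $\sigma$ as follows.
\begin{itemize}
\item $\mathsf{test}(v)$ has value $\bot$ if $v=\bot$, and $\top$ otherwise.
\item $\mathsf{clock}(s,i)$ has value $\top$ if $i=1$, and $(z_0|(\ell(s)+1),0)$ if $i=0$.
\item $\mathsf{node}_\xi((s,i),(s_\zeta,i_\zeta)_{\zeta<\xi})$ has value $(z_\xi|n,\inf_\zeta i_\zeta)$. Here $n$ is the least of $\ell(s)$ and the ordinals $\ell\bigl(s_\zeta\sqcup(z_\zeta|\ell(s))\bigr)$, for $\zeta<\xi$.
\end{itemize}
This is monotone, because $\ell$ and $n\mapsto z|n$ both reverse the order.

\emph{The rule.} The three labels record the kind of a state. The rule requires that a test points to a clock, that a clock points to a node, and that a node points to a clock and has nodes as children. It claims $\top$ at tests and $\bot$ elsewhere.

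\emph{Soundness.} Take a certified coalgebra. We define $w(y)$ for each clock $y$; let $x$ be the node to which $y$ points. If no infinite path of children starts at $x$, put $w(y)=\top$. Otherwise choose such a path. Types cannot decrease forever, so at some step the path enters a $\zeta$-th child whose type is $\zeta'\ne\zeta$. Let $N<\gamma$ be the length of the longest common prefix of $z_\zeta$ and $z_{\zeta'}$. Put $w(y)=(z_0|(N+1),0)$.

We show that $w\sle\Psi_{2,\emptyset}(w)$. The function $v=S_1(w)$ satisfies the equations at all nodes. If no infinite path starts at $x$, then the second component of $v(x)$ is $1$, by well-founded induction. So $\Psi_{2,\emptyset}(w)(y)=\top$.

In the other case, note that the first components of $w$ are all words. So at every node of type $\xi$, the first component of $v$ is $z_\xi|n$ for some $n<\gamma$. At the parent of the child of type $\zeta'$ we get $n\le N$. Moreover, the length $n$ at a node is at most that at each of its children. So $n\le N$ at $x$, and $\Psi_{2,\emptyset}(w)(y)\sqsupseteq w(y)$.

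Hence $w\sle\nu\Psi_{2,\emptyset}$. No clock has value $\bot$ in $\sem\sigma_c$, and every test has value $\top$.

\emph{Truncation.} Take one test, one clock $y$, and a node $x_\xi$ of type $\xi$ for each $\xi\le\kappa$. The test and all the nodes point to $y$. The $\zeta$-th child of $x_\xi$ is $x_\zeta$, and $y$ points to $x_\kappa$. This coalgebra is certified.

Give $y$ any value $(s,i)$. By induction on $\alpha$, the $\alpha$-th iterate at priority $1$ is bounded at $x_\xi$ by $(z_\xi|\ell(s),i')$, where $i'=1$ if and only if $\xi<\alpha$. Taking $\alpha=\xi=\kappa$ gives
\[
 \Psi^\tk_{2,\emptyset}(s,i)\sle(z_0|(\ell(s)+1),0)\,.
\]
So the only fixed point of $\Psi^\tk_{2,\emptyset}$ is $\bot$. The test therefore has value $\bot$ in $\sem\sigma^\tk_c$, although the rule claims $\top$. \qed

\end{document}
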